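\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\xh}{\widehat{\mathsf{x}}}
\newcommand{\ed}{d_{\mathrm{edit}}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\src}{\mathrm{source}}
\newcommand{\img}{\mathrm{image}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CV}{\textup{\texttt{CutAndVote}}}

\title{A Simple Proof of Near-Optimal Average-Case\\ Approximate Trace Reconstruction from Few Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trace of a string $\x\in\{0,1\}^n$ is what remains after each bit is deleted independently with probability $\delta$. Chen, De, Lee, Servedio and Sinha proved that, for uniformly random $\x$ and $M\le\Theta(1/\delta)$, a polynomial-time algorithm given $M$ traces can with high probability find a string within edit distance $n\cdot(\delta M)^{\Omega(M)}$ of $\x$.

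We give a short, self-contained proof of this theorem. Our algorithm cuts each trace into pieces and takes one majority vote per piece. The cutting rule makes all locally undamaged traces get cut at exactly the same bit of $\x$, so the winning pieces can simply be concatenated. The only probabilistic tools are the union bound and Chebyshev's inequality. We also give a short entropy proof of the accompanying $n\cdot(\delta M)^{O(M)}$ lower bound.
\end{abstract}

\section{Introduction}

\subsection{Background and prior work}

The deletion channel removes each bit of a \emph{source string} $\x\in\{0,1\}^n$ independently with probability $\delta$ and closes up the gaps. Its output is called a \emph{trace}, and the distribution of the output is denoted $\Del_\delta(\x)$. Trace reconstruction is the task of learning $\x$ from independent traces.

\subsubsection{Exact trace reconstruction}

For a uniformly random source, Batu, Kannan, Khanna and McGregor \cite{BKKM04} showed that $O(\log n)$ traces suffice for exact recovery when $\delta=O(1/\log n)$, using an algorithm called Bitwise Majority Alignment (BMA). For constant $\delta$, Holden, Pemantle, Peres and Zhai \cite{HPPZ20} showed that $\exp(O(\log^{1/3}n))$ traces suffice, and Chase \cite{Chase21} showed that $\widetilde\Omega(\log^{5/2}n)$ are needed.

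\subsubsection{Approximate trace reconstruction}

\noindent{\bf Motivation.} With fewer traces than this, one can still ask for a string close to $\x$ in edit distance. A single trace is at distance about $\delta n$, and the question is how quickly the error falls as more traces are added.

\medskip
\noindent{\bf Prior work.} Davies, R\'acz, Rashtchian and Schiffer \cite{DRRS20} studied this question for structured classes of strings. For random strings, Chase and Peres \cite{CP21} reached distance $\varepsilon n$ from $\exp(O(\log^{1/3}(1/\varepsilon)))$ traces at any fixed deletion rate. Chakraborty, Das and Krauthgamer \cite{CDK21} reached distance $O(\delta^2\log(1/\delta)\,n)$ from three traces of an insertion-deletion channel with small rate $\delta$.

Chen, De, Lee, Servedio and Sinha \cite{CDLSS22} showed that for $M\le\Theta(1/\delta)$ traces the best achievable distance is $n\cdot(\delta M)^{\Theta(M)}$. The proof of their upper bound has three parts. An alignment procedure is analyzed by induction over nested windows. BMA is analyzed on strings without long periodic stretches by comparison with a Markov chain. A third argument follows a reference pointer through alternating runs of the two procedures and accounts for the overlaps and gaps between their outputs. We know of no simpler published proof.

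\subsection{Our results}

We give a new proof of the main theorem of \cite{CDLSS22}.

\begin{theorem}[Approximate average-case reconstruction]\label{thm:main}
There are an absolute constant $K$ and a deterministic $\mathrm{poly}(n)$-time algorithm with the following guarantee. Let $0<\delta<1$ and $1\le M\le 1/(K\delta)$, and let $\x$ be uniform over $\{0,1\}^n$. Given $n$, $\delta$ and $M$ independent traces from $\Del_\delta(\x)$, the algorithm returns a string $\xh$ that, with probability at least $1-1/n$, satisfies
\[
\ed(\x,\xh)\le n\cdot(\delta M)^{M/11}.
\]
\end{theorem}

The condition $M\le 1/(K\delta)$ is what $M\le\Theta(1/\delta)$ stands for in \cite{CDLSS22}; Remark~\ref{rem:range} removes it at the cost of constant factors. Both $\delta$ and $M$ may depend on $n$. When the bound is less than $1$ the reconstruction is exact, so the theorem includes the result of \cite{BKKM04} quoted above.

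We also reprove the lower bound of \cite{CDLSS22}. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\delta M\le 1/2$ and $n\ge 2M+2$, and let $\x$ be uniform over $\{0,1\}^n$. The output $\xh$ of any algorithm given $M$ independent traces from $\Del_\delta(\x)$ satisfies $\E[\ed(\x,\xh)]\ge n\cdot(\delta M)^{25M}$.
\end{theorem}

Some lower bound on $n$ is necessary here, since for $n=1$ the error can be made at most $\delta^M$. The proof in \cite{CDLSS22} takes $n$ at least exponential in $M$.

\subsection{Discussion and future work}

Several of our ingredients come from earlier work. From \cite{CDLSS22} we take the use of a reference trace, the length scale $M\log(1/(\delta M))$, and the observation that on a window of this length most traces have no deletion. The two words used in the lower bound are also essentially theirs. The plan of splitting one trace into blocks, locating the blocks in the other traces and combining them one at a time appears in \cite{CDK21}, where the cuts are approximate and the blocks are combined by a median. Our matching test is a variant of the relative suffix distance of Haeupler and Shahrasbi \cite{HS17}. The reason it works, that adjacent subwords are far apart in edit distance, is a weak local form of their synchronization property.

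What we add is the observation that the \emph{leftmost} location passing this test gives an exactly consistent cut (Lemma~\ref{lem:cut}). This removes the need for BMA, for induction over scales, and for any treatment of overlaps. We have not optimized the constants or the running time. It would be interesting to find the right constant in the exponent as $\delta M\to0$.

\section{Our approach}

\subsection{Overview of the algorithm (Theorem~\ref{thm:main})}

\subsubsection{Parameters and simplifications}

Throughout the proof of Theorem~\ref{thm:main} we set
\begin{equation}\label{eq:params}
h:=\Big\lfloor\log\frac1{\delta M}\Big\rfloor,\qquad L:=Mh,\qquad\text{so that}\quad \delta M\le2^{-h}\quad\text{and}\quad\delta L\le h2^{-h}.
\end{equation}
By taking $K$ large we may assume that $h$, and hence $L$, exceeds any given absolute constant. In particular $2^{-L/10}\le(\delta M)^{M/11}$, so it is enough to achieve distance $2^{-L/10}n$. We may also assume $M\le n$: with $n$ traces the bound is already less than $1$, so further traces can be ignored.

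\begin{remark}\label{rem:range}
Theorem~\ref{thm:main} implies that for \emph{all} $\delta$ and $M$ one can achieve distance $n(\delta M)^{cM}$ with probability at least $1-4/n$, where $c>0$ is an absolute constant. If $\delta M\ge1$, output the empty string. If $1/K<\delta M<1$ and $M\ge K$, use only $\lfloor M/K\rfloor\ge M/(2K)$ traces. If $1/K<\delta M<1$ and $M<K$, then $(\delta M)^{cM}\ge K^{-cK}\ge3/4$ for small $c$. In this case output $0^{\lceil n/4\rceil}$, which by Chebyshev's inequality is a subsequence of $\x$ with probability at least $1-4/n$.
\end{remark}

\subsubsection{The high-level approach}

We cut one trace, the reference, after every $2L$ bits. To transfer a cut to another trace, we take the leftmost location from which the two traces look alike \emph{at every scale $\ell\ge L$}. Suppose that the reference cut comes from location $i$ of $\x$ and that a candidate cut comes from location $a$.

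If $|a-i|\ge L$, the test at scale $\ell=|a-i|$ compares noisy copies of two adjacent subwords of $\x$. These are independent, so the candidate almost certainly fails. If $|a-i|<L$, the tests at scales $\ell\ge100L$ are too coarse to notice the shift, and the candidate passes them. The outcome is therefore decided by the tests at scales below $100L$, which see only $O(L)$ bits near $i$. On such a window most traces are exact copies of $\x$, and exact copies all make the same decision. So most traces are cut at the same bit of $\x$, and a majority vote recovers the subword between consecutive cuts.

\subsection{Overview of the lower bound (Theorem~\ref{thm:lower})}

A block of $\x$ equal to $0^M10^{M+1}$ or $0^{M+1}10^M$ may appear as $0^M10^M$ in every trace. Each such block hides one bit of information. On the other hand, an estimate that is close to $\x$ in edit distance leaves little information hidden.

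\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.} Logarithms are to base 2. We write $[n]=\{1,\dots,n\}$ and $[a:b)=\{a,\dots,b-1\}$. The binary entropy function is denoted $H_2$, and we use the standard bounds $\binom{\ell}{r}\le2^{\ell H_2(r/\ell)}$ and $H_2(\pi)\le2\sqrt\pi$.

\medskip
\noindent{\bf Subwords.} We write $\z[a:b)$ for $\z_a\cdots\z_{b-1}$, which is empty if $b\le a$. The source and the traces are padded on the right with infinitely many zeros, and we regard the padding as never deleted. The length $|\z|$ does not count the padding.

\medskip
\noindent{\bf Traces.} The traces are $\y^{(1)},\dots,\y^{(M)}$. Let $D^{(m)}\subseteq[n]$ be the set of locations deleted in $\y^{(m)}$, and let $D=\bigcup_mD^{(m)}$. Bit $p$ of $\y^{(m)}$ comes from location $\src^{(m)}(p)$ of $\x$; in particular $\src^{(m)}(|\y^{(m)}|+1)=n+1$. Conversely, $\img^{(m)}(a)$ is the least $p$ with $\src^{(m)}(p)\ge a$.

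\medskip
\noindent{\bf Edit distance.} As in \cite{CDLSS22}, $\ed(\z,\z')=|\z|+|\z'|-2\,\mathrm{LCS}(\z,\z')$, where LCS is the length of a longest common subsequence. This is a metric, and it is subadditive under concatenation. For $p=\img^{(m)}(a)$ and any $b\ge1$,
\begin{align}
\ed\big(\x[a:a+\ell),\,\y^{(m)}[p:p+\ell)\big)&\le2\,\big|D\cap[a:a+\ell)\big|,\label{eq:noise}\\
\ed\big(\x[a:a+\ell),\,\x[b:b+\ell)\big)&\le2\,|a-b|.\label{eq:shift}
\end{align}
For (\ref{eq:noise}), the surviving bits of the first word form a prefix of the second. For (\ref{eq:shift}), the overlap of the two words is a common subsequence.

\section{The algorithm and proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Algorithm \CV}

The reference trace is $\y^*:=\y^{(1)}$.

\begin{definition}
Location $p$ of a string $\z$ \emph{matches} location $q$ of $\y^*$ if
\begin{equation}\label{eq:test}
\ed\big(\y^*[q:q+\ell),\,\z[p:p+\ell)\big)\le0.06\,\ell\qquad\text{for every integer $\ell$ with }L\le\ell\le n.
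\end{equation}
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Algorithm} \CV
\begin{enumerate}
\item Let $T=\max\{1,\lfloor|\y^*|/(2L)\rfloor\}$, and let $q_k=1+2Lk$ for $0<k<T$.
\item \emph{Cut.} For each $m\in[M]$, set $p^{(m)}_0=1$ and $p^{(m)}_T=|\y^{(m)}|+1$. For $0<k<T$, let $p^{(m)}_k$ be the least location $p\le|\y^{(m)}|$ of $\y^{(m)}$ that matches $q_k$, or $1$ if there is none.
\item \emph{Vote.} For $0\le k<T$, trace $m$ votes for the word $\y^{(m)}[p^{(m)}_k:p^{(m)}_{k+1})$. If a word of length at most $7L$ receives more than $M/2$ votes, call it $\w_k$. Otherwise let $\w_k$ be empty.
\item Return $\xh=\w_0\w_1\cdots\w_{T-1}$.
\end{enumerate}
\end{minipage}}
\end{center}

One dynamic programming table of size $O(n^2)$ decides (\ref{eq:test}) for all $\ell$ at once, so the algorithm makes $O(Mn^4)$ elementary steps.

We define a notion of bad location in $\x$. Section~\ref{sec:prob} shows that bad locations are rare, and Section~\ref{sec:det} shows that the error is at most six times their number.

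\subsection{Probabilistic analysis}\label{sec:prob}

For $t\in[n]$, let $N_\ell(t)$ be the set of positive integers within distance $7\ell$ of $t$. Call trace $m$ \emph{clean at $t$} if $D^{(m)}$ has no element within distance $110L$ of $t$.

\begin{definition}
For $t\in[n]$ and an integer $\ell\ge L$, let $\mathcal E_\ell(t)$ be the event that at least one of the following holds.
\begin{itemize}
\item[(A)] For some $b$ with $[b:b+\ell)\subseteq[n]$ and $[b:b+2\ell)\subseteq N_\ell(t)$, the adjacent subwords $\x[b:b+\ell)$ and $\x[b+\ell:b+2\ell)$ have edit distance at most $0.1\ell$.
\item[(B)] $|D\cap N_\ell(t)|>0.01\ell$.
\item[(C)] $\ell=L$, and at least $M/2$ traces are not clean at $t$.
\end{itemize}
Location $t$ is \emph{bad} if $\mathcal E_\ell(t)$ occurs for some $\ell\ge L$, and \emph{good} otherwise.
\end{definition}

\begin{lemma}\label{lem:few}
With probability at least $1-1/n$, at most $30\cdot2^{-L/9}n$ locations are bad.
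\end{lemma}

\begin{proof}
We first bound $\Pr[\mathcal E_\ell(t)]$, using $|N_\ell(t)|\le15\ell$.

For (A), fix $b$ and condition on the second subword. The first contains no padding, so it is still uniform. Distance at most $0.1\ell$ requires a common subsequence of length $\ell-r$, where $r=\lfloor0.05\ell\rfloor$. A union bound over its positions in the two words shows that this has probability at most
\[
\binom\ell r^2\,2^{-(\ell-r)}\le2^{(2H_2(0.05)-0.95)\ell}\le2^{-\ell/3},
\]
since $H_2(0.05)<0.29$. So (A) has probability at most $15\ell\,2^{-\ell/3}$.

For (B), locations belong to $D$ independently, each with probability at most $\delta M\le2^{-h}$. So (B) has probability at most $2^{15\ell}\,2^{-0.01h\ell}\le2^{-\ell}$.

For (C), the traces fail to be clean at $t$ independently, each with probability at most $221\delta L\le221h2^{-h}<1$. So (C) has probability at most
\[
2^M\big(221h2^{-h}\big)^{M/2}=\big(884h2^{-h}\big)^{M/2}\le2^{-hM/3}=2^{-L/3}.
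\]
As $\ell\ge L$ is large, the three bounds together give $\Pr[\mathcal E_\ell(t)]\le2^{-\ell/4}$.

Now let $Z_\ell$ be the number of $t\in[n]$ for which $\mathcal E_\ell(t)$ occurs, so that $\E[Z_\ell]\le2^{-\ell/4}n$. The event $\mathcal E_\ell(t)$ depends only on the bits and deletions within distance $110\ell$ of $t$. It is therefore independent of $\mathcal E_\ell(t')$ whenever $|t-t'|>220\ell$, which gives $\mathrm{Var}[Z_\ell]\le441\ell\,2^{-\ell/4}n$. By Chebyshev's inequality,
\[
\Pr\big[Z_\ell\ge2\cdot2^{-\ell/9}n\big]\le\frac{441\ell\,2^{-\ell/4}n}{2^{-2\ell/9}n^2}=\frac{441\ell\,2^{-\ell/36}}{n}.
\]
Since $L$ is large, these probabilities sum over $\ell\ge L$ to at most $1/n$. If none of these deviations occurs, the number of bad locations is at most $\sum_{\ell\ge L}2\cdot2^{-\ell/9}n\le30\cdot2^{-L/9}n$.
\end{proof}

\subsection{Deterministic analysis}\label{sec:det}

Fix any $\x$ and any deletion sets. Put $i_0=1$, $i_T=n+1$, and $i_k=\src^{(1)}(q_k)$ for $0<k<T$. The \emph{blocks} $I_k=[i_k:i_{k+1})$, $0\le k<T$, partition $[n]$. Each block has fewer than $4L$ bits that survive in $\y^*$. If $T>1$, each has at least $2L$ such bits, and so $|I_k|\ge2L$.

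We compare the cuts made by the algorithm with \emph{ideal cuts} made in $\x$ itself. Put $s_0=1$ and $s_T=n+1$. For $0<k<T$, let $s_k$ be the least location $a$ of $\x$ with $|a-i_k|<L$ that matches $q_k$, or $s_k=i_k$ if there is none. Since $|s_k-i_k|<L$ for all $k$, we have $s_0<s_1<\dots<s_T$. Thus $\x$ is the concatenation of the words $\x[s_k:s_{k+1})$, and
\begin{equation}\label{eq:len}
s_{k+1}-s_k\le|I_k|+2L.
\end{equation}

\begin{lemma}[Clean traces make the ideal cut]\label{lem:cut}
Let $t$ be good, let trace $m$ be clean at $t$, and let $0\le k\le T$ satisfy $|i_k-t|\le5L$. Then $p^{(m)}_k=\img^{(m)}(s_k)$.
\end{lemma}

\begin{proof}
For $k\in\{0,T\}$ this holds by definition, so let $0<k<T$. Write $i=i_k$, $q=q_k$ and $\y=\y^{(m)}$. Consider a candidate $p\le|\y|$, and let $a=\src^{(m)}(p)\in[n]$.

If $\ell\ge L$, then $[i:i+\ell)\subseteq N_\ell(t)$, and $[a:a+\ell)\subseteq N_\ell(t)$ provided that $|a-i|\le\ell$. Since (B) fails, (\ref{eq:noise}) gives
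\begin{align}
\ed\big(\y^*[q:q+\ell),\,\x[i:i+\ell)\big)&\le0.02\ell&&\text{for all }\ell\ge L,\label{eq:ref}\\
\ed\big(\y[p:p+\ell),\,\x[a:a+\ell)\big)&\le0.02\ell&&\text{for all }\ell\ge\max\{L,|a-i|\}.\label{eq:cand}
\end{align}

\emph{If $|a-i|\ge L$, then $p$ does not match $q$.} Take $\ell=|a-i|$, so that $L\le\ell\le n$. The subwords $\x[i:i+\ell)$ and $\x[a:a+\ell)$ are adjacent, and the earlier one lies inside $[n]$. Since (A) fails, their distance exceeds $0.1\ell$. By (\ref{eq:ref}) and (\ref{eq:cand}), the distance between $\y^*[q:q+\ell)$ and $\y[p:p+\ell)$ exceeds $0.06\ell$.

\emph{If $|a-i|<L$, then location $p$ of $\y$ matches $q$ exactly when location $a$ of $\x$ does.} For $\ell\ge100L$, both locations satisfy the inequality in (\ref{eq:test}). Indeed, (\ref{eq:shift}) and (\ref{eq:ref}) put $\x[a:a+\ell)$ within distance $2L+0.02\ell\le0.04\ell$ of $\y^*[q:q+\ell)$, and then (\ref{eq:cand}) puts $\y[p:p+\ell)$ within distance $0.06\ell$ of it. For $\ell<100L$, all of $[a:a+\ell)$ is within distance $106L$ of $t$. As the trace is clean, $\y[p:p+\ell)=\x[a:a+\ell)$, and the two inequalities being tested are the same.

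Finally, every $a$ with $|a-i|<L$ lies in $[n]$ and survives in $\y$, so it is the source of a candidate. The sources of the matching candidates are therefore exactly the locations $a$ of $\x$ with $|a-i|<L$ that match $q$. This set contains $i$ by (\ref{eq:ref}), so its least element is $s_k$. Since $\src^{(m)}$ is increasing, the least matching candidate is $\img^{(m)}(s_k)$.
\end{proof}

\begin{lemma}\label{lem:vote}
If $I_k$ contains a good location, then $\w_k=\x[s_k:s_{k+1})$.
\end{lemma}

\begin{proof}
Let $t\in I_k$ be good. Then $|I_k|\le5L$. Otherwise, take $5L$ consecutive locations of $I_k$ that include $t$. They lie in $N_L(t)$, and more than $L$ of them are deleted in $\y^*$, so (B) would hold for $\ell=L$.

Hence Lemma~\ref{lem:cut} applies to both $k$ and $k+1$. A trace that is clean at $t$ has no deletion in $[s_k:s_{k+1})$, which is within distance $6L$ of $t$, so it votes for $\x[s_k:s_{k+1})$. Since (C) fails, more than $M/2$ traces are clean at $t$. By (\ref{eq:len}) the word has length at most $7L$, so it is chosen.
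\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By subadditivity,
\[
\ed(\x,\xh)\le\sum_{k=0}^{T-1}\ed\big(\x[s_k:s_{k+1}),\,\w_k\big).
\]
By Lemma~\ref{lem:vote}, the $k$-th term is zero unless every location of $I_k$ is bad. In any case the term is at most $6|I_k|$. For $T>1$ this is because it is at most $(|I_k|+2L)+7L$ and $|I_k|\ge2L$. For $T=1$ it is at most $n+|\w_0|\le2n=2|I_0|$.

So $\ed(\x,\xh)$ is at most six times the number of bad locations. By Lemma~\ref{lem:few}, with probability at least $1-1/n$,
\[
\ed(\x,\xh)\le180\cdot2^{-L/9}n\le2^{-L/10}n\le n\cdot(\delta M)^{M/11}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}: the lower bound}\label{sec:lower}

We may assume that the algorithm is deterministic. We may also assume that $|\xh|\le2n$, because a longer output is worse than the empty string. Write $\E[\ed(\x,\xh)]=\eta n$. We bound the conditional Shannon entropy $H(\x\mid\xh)$ from both sides.

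\medskip
\noindent{\bf The traces leave much entropy.} Split $\x$ into $\lfloor n/(2M+2)\rfloor\ge n/(4M+4)$ segments of length $2M+2$ and a remainder. Call a segment \emph{ambiguous} if it equals $\alpha=0^M10^{M+1}$ or $\beta=0^{M+1}10^M$ and, in every trace, its surviving bits spell $0^M10^M$. One pass through the channel turns $\alpha$ into this word with probability
\[
\rho=(M+1)\,\delta\,(1-\delta)^{2M+1}\ge\delta M/8,
\]
where we used $1-\delta\ge4^{-\delta}$ and $(2M+1)\delta\le3/2$. The probability for $\beta$ is the same. The expected number of ambiguous segments is thus at least
\[
\frac{n}{4M+4}\cdot\frac{2\rho^M}{2^{2M+2}}\ge\frac{n\,(\delta M/32)^M}{8M+8}\ge n\,(\delta M/512)^M\ge n\,(\delta M)^{10M}.
\]
Let $G$ record which segments are ambiguous, together with all bits and deletions outside those segments. Then $G$ determines the traces, and hence $\xh$. Given $G$, the ambiguous segments are independent and uniform over $\{\alpha,\beta\}$. Therefore
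\[
H(\x\mid\xh)\ge H(\x\mid G)\ge n\,(\delta M)^{10M}.
\]

\medskip
\noindent{\bf A good estimate leaves little entropy.} Fix a longest common subsequence of $\x$ and $\xh$, with its positions in both strings, and form $4n$ indicator bits. For each $i\in[n]$, one bit says whether $\x_i$ is unmatched, and another says whether it is unmatched and equal to $1$. For each $j\in[2n]$, one bit says whether $j$ is an unmatched location of $\xh$. Together with $\xh$, these bits determine $\x$. At most $2\,\ed(\x,\xh)$ of them are $1$, so their means $\pi_1,\dots,\pi_{4n}$ sum to at most $2\eta n$. By subadditivity of entropy and Cauchy--Schwarz,
\[
H(\x\mid\xh)\le\sum_{r=1}^{4n}H_2(\pi_r)\le2\sum_{r=1}^{4n}\sqrt{\pi_r}\le2\sqrt{4n\cdot2\eta n}=n\sqrt{32\eta}.
\]
Comparing the two bounds gives $\eta\ge(\delta M)^{20M}/32\ge(\delta M)^{25M}$.\qed

\end{document}
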